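# Simplicial models for arbitrary symmetric monoidal model categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the homotopy theory of every symmetric monoidal model category is presented by a left proper simplicial symmetric monoidal model category. We assume no cofibrant generation, presentability or properness. This answers the symmetric case of Hovey's tenth problem at the level of symmetric monoidal ∞-categories. The same construction gives a model for every monoidal reflective localization.

---

Much of model category theory consists in exchanging a given model for a better one with the same homotopy theory. A standard request is a simplicial enrichment. Hovey's tenth problem [H2] asks whether every monoidal model category is Quillen equivalent to a simplicial monoidal model category. The answers in the literature either ignore the tensor product or restrict the size of the input.

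| Input | Structure retained | Reference |
|---|---|---|
| Left proper, and cellular or combinatorial | None | [Du1] |
| Satisfies the realization axiom | None | [RSS] |
| Presentable ∞-category | Symmetric monoidal | [NS] |
| Combinatorial | Symmetric monoidal | [A] |
| Tractable semi-model category | Monoidal | [A] |
| Arbitrary | Symmetric monoidal | This paper |

We remove the restriction on size. Write $\mathbf M^\flat\subset\mathbf M$ for the full subcategory of cofibrant objects and unit objects.

**Theorem A** (Theorems 2.1 and 6.1). *For every symmetric monoidal model category $\mathbf M$, there are a left proper simplicial symmetric monoidal model category $\mathbf N$ and a fully faithful symmetric monoidal functor $\mathbf M^\flat\to\mathbf N$ that induces an equivalence $\mathbf M_\infty\simeq\mathbf N_\infty$ of symmetric monoidal ∞-categories.*

*Moreover, there are symmetric monoidal left Quillen functors $\mathbf M\leftarrow\mathbf D\to\mathbf N$ that exhibit $\mathbf M_\infty$ and $\mathbf N_\infty$ as the same localization of $\mathbf D_\infty$.*

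**Theorem B** (Theorem 2.1). *Let $\mathcal C\subset\mathbf M_\infty$ be a reflective subcategory that is stable under the functors $[a,-]$, $a\in\mathbf M_\infty$. Then the symmetric monoidal ∞-category $\mathcal C$ underlies a left proper simplicial symmetric monoidal model category.*

No accessibility is assumed in Theorem B, and the Bousfield localization of $\mathbf M$ need not exist.

Theorem A falls short of the strongest reading of Hovey's problem in two ways. It does not treat non-symmetric tensor products. It also does not produce a chain of monoidal Quillen equivalences, as [A] does in the combinatorial case. Such a chain would follow if the evident Bousfield localization of $\mathbf D$ existed, and we do not claim that it does.

As in [Du2, P, A], we start from presheaves on $\mathbf M^\flat$ and try to localize. Since $\mathbf M^\flat$ is large, Smith's theorem is unavailable. What is missing is the factorization of a map whose target is not local. There is a transfinite tower of approximations to it, modeled on the one in [CHK], but its limit can have the wrong homotopy type. We therefore enlarge the category, adjoining an object $t$ that lies over the tower and has the correct homotopy type.

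The main difficulty is that the enlargement must stay closed monoidal and left proper. A tensor power of $t$ can map to the tower in several variables at once, and we must control how these maps overlap. We do this with a Reedy argument in the style of [Sh], together with an auxiliary involution. The involution makes the tower surjective without changing any homotopy type, so that degeneracies behave as in an elegant Reedy category [BR].

### Organization of the paper

Section 1 defines the categories through which the construction passes. Section 2 states the main theorem and deduces it from three propositions, which are proved in Sections 3, 4 and 5. Section 6 constructs $\mathbf D$.

### Notation and convention

- We fix two Grothendieck universes, whose elements are called small and large. Model categories are locally small, have a class of objects, and admit small limits and colimits. Factorizations are not required to be functorial. We write $\widehat{\mathcal S}$ for the ∞-category of large spaces.
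- Symmetric monoidal model categories are closed and satisfy the pushout-product and unit axioms of [H1]. Such a category is *simplicial* if it receives a symmetric monoidal left adjoint from simplicial sets whose action satisfies Quillen's axiom SM7.
- We write $\mathbf M^c$ for the cofibrant objects. The ∞-category $\mathbf M_\infty$ is a localization of $\mathbf M^c$ and has small limits and colimits [Ci, Chapter 7]. Its tensor product is induced from $\mathbf M^\flat$, as in [A, §2].
- A presheaf is *small* if it is a small colimit of representables. Small presheaves form a complete category if all small limits of representables are small [DL].

## 1. Stages

Fix $\mathbf M$ and $\mathcal C\subset\mathbf M_\infty$ as in Theorem B.

In a category with a chosen class of maps $I$, a *cofibration* will mean a transfinite composite of pushouts of maps in $I$. We add retracts only when we construct $\mathbf N$. A *trivial fibration* is a map with the right lifting property for $I$.

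A *solution set* for a map $f$ is a small set of squares from cofibrations to $f$ through which every square from $I$ to $f$ factors. Suppose that solution sets always exist and that the domains of $I$ are $\theta$-compact for a fixed $\theta$. Then the small object argument factors every map as a cofibration followed by a trivial fibration (compare [Ch]).

### 1.1. The initial category

Let $\Gamma$ be the group of order two. Let $\mathbf B_0$ be the category of simplicial objects with $\Gamma$-action in small presheaves on $\mathbf M^\flat$. We tensor by Day convolution in each simplicial degree, with the diagonal action. Write $yA$ for a representable, and put $g=\Gamma\times y\mathbf 1$. The map $g\to\mathbf 1$ is a regular epimorphism. Set
$$I_0=\{\,O\times(\partial\Delta^n\to\Delta^n)\times yA \;:\; O\in\{*,\Gamma\},\ n\ge0,\ A\in\mathbf M^c\,\}.$$

**Lemma 1.1.** *The category $\mathbf B_0$ is bicomplete and closed. Solution sets exist for $I_0$, and for its subclass with $O=\Gamma$.*

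*Proof.* For $L\in\mathbf M$, the presheaf $\mathbf M(-,L)$ on $\mathbf M^\flat$ is generated by a cofibrant replacement of $L$ and the maps $\mathbf 1\to L$. The relations between two generators form a presheaf of the same kind, so $\mathbf M(-,L)$ is small. Limits and internal homs of representables have this form. Hence small presheaves are complete and closed, and so is $\mathbf B_0$.

For fixed $O$ and $n$, the lifting problems for a given map form a small presheaf. Its restriction to $\mathbf M^c$ is generated by a small set of elements. ∎

**Definition 1.2.** An object $G\in\mathbf B_0$ is *local* if the following conditions hold:

- For each $A\in\mathbf M^c$, both $G(A)$ and $G(A)^\Gamma$ are Kan complexes, and $G(A)$ is contractible.
- The presheaf $G^\Gamma$ on $\mathbf M^c$ is equivalent to $\operatorname{Map}_{\mathbf M_\infty}(-,c)$ for some $c\in\mathcal C$.

A *local fibration* is a map of local objects that induces Kan fibrations on these complexes. Let $\mathcal L$ be the simplicial category of cofibrant local objects.

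**Lemma 1.3.** *Let $Z\in\mathbf B_0$ be cofibrant and let $G$ be local.*

1. *The complex $\operatorname{Map}(Z,G)$ computes the space of maps $Z^\Gamma\to G^\Gamma$ of presheaves of spaces on $\mathbf M^c$.*
2. *The nerve of $\mathcal L$ is equivalent to $\mathcal C$.*
3. *The object $[Z,G]$ is local.*

*Proof.* Part (1) is clear for $Z=O\times K\times yA$, and follows in general by induction on cells.

For (2), note that $\mathcal C$ embeds fully faithfully in presheaves on $\mathbf M^c$. By (1), it suffices to realize every $c\in\mathcal C$. Choose a simplicial resolution $c_\bullet$ of a fibrant representative, and give $\mathbf M(-,c_\bullet)$ the trivial action. Attach cells with $O=\Gamma$ until the underlying complexes are contractible Kan complexes. This does not change the fixed points. Then take a cofibrant replacement.

For (3), the complex $[Z,G](A)=\operatorname{Map}(g\otimes yA\otimes Z,G)$ is contractible by (1). The condition on fixed points follows by induction on cells, because $\mathcal C$ is stable under limits and the functors $[A,-]$. ∎

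### 1.2. The axioms

Let $\mathbf B$ be a locally small, bicomplete, closed symmetric monoidal category with a class of maps $I$. Suppose we are given a fully faithful symmetric monoidal functor $\mathbf B_0\to\mathbf B$ that preserves finite limits, finite colimits, internal homs, cofibrant objects and trivial fibrations. We omit this functor from the notation. Put $\operatorname{Map}(X,Y)_n=\operatorname{Hom}(\Delta^n\otimes X,Y)$.

For each local object $G$, define
$$H_G(Y)=\operatorname*{holim}_{Z\to Y,\ Z\text{ cofibrant}}\operatorname{Map}(Z,G)\in\widehat{\mathcal S}.$$
For cofibrant $Y$, this is $\operatorname{Map}(Y,G)$. A *weak equivalence* is a map inverted by every $H_G$. A *trivial cofibration* is a cofibration **between cofibrant objects** that is a weak equivalence.

A functor $\mathbf B^{\mathrm{op}}\to\widehat{\mathcal S}$ is *exact* if it inverts trivial fibrations and sends the initial object, pushouts along monomorphisms, and filtered colimits to limits.

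The *kernel iteration* of $X\to Y$ is the transfinite sequence obtained by repeatedly coequalizing the kernel pair of the map to $Y$.

**Definition 1.4.** We call $\mathbf B$ a *stage* if it satisfies the following axioms.

- **(S1)** For some regular cardinal $\theta$, there is a class $\mathcal G$ of $\theta$-compact objects that is closed under $\otimes$ and generates $\mathbf B$ under small colimits.
- **(S2)** The maps $\emptyset\to Y$ are monic. Monomorphisms are stable under pushout, and filtered colimits of monomorphisms are monic. For subobjects $X,X'\subset Y$, the map $X\amalg_{X\cap X'}X'\to Y$ is monic, and intersection distributes over these unions. For some small ordinal $\rho$, every kernel iteration reaches a monomorphism after $\rho$ steps.
- **(S3)** The maps in $I$ are monomorphisms between cofibrant objects of $\mathcal G$. For $i,i'\in I$, the maps $i\,\square\, i'$, $i\,\square\,(\partial\Delta^n\to\Delta^n)$ and $g\otimes i$ are cofibrations. Every map factors as a cofibration followed by a trivial fibration.
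- **(S4)** (a) For $i\in I$ and a local fibration $q$, the pullback-hom $\operatorname{Map}(i,q)$ is a Kan fibration. (b) Every cofibrant object admits a weak equivalence to an object of $\mathcal L$. (c) Tensor products preserve weak equivalences between cofibrant objects.
- **(S5)** Every $H_G$ is exact.

By (S2), a finite union of subobjects is the colimit of the punctured cube of their intersections. This colimit is built from pushouts along monomorphisms, so exact functors send it to a limit.

By (S4a), the functor $\operatorname{Map}(-,G)$ sends cell complexes to homotopy limits. Arguments using this will be called *cell induction*. Weak equivalences of cofibrant objects are detected by the objects of $\mathcal L$, since a cofibrant replacement of a local object is local.

**Lemma 1.5.** *Assume (S1)–(S3) and (S4a). Let $\mathcal Z$ be the class of domains and codomains of $I$.*

1. *Suppose each $Z\in\mathcal Z$ is joined to an object of $\mathcal L$ by a zigzag of weak equivalences of cofibrant objects, which remain weak equivalences after tensoring with any object of $\mathcal Z$. Then (S4b) and (S4c) hold.*
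2. *Let $\mathcal A\to\mathbf B^c$ be a functor, and put $\pi_G(Y)=\operatorname{holim}_{a\to Y}\operatorname{Map}(a,G)$, where $a$ ranges over $\mathcal A$. If $\pi_G$ is exact and agrees with $\operatorname{Map}(-,G)$ on $\mathcal Z$, then $\pi_G\simeq H_G$.*

*Proof.* (1) Axiom (S4b) says that $\operatorname{Map}(Z,-)$ is corepresentable on $\mathcal L\simeq\mathcal C$. As $\mathcal C$ is cocomplete, this passes from $\mathcal Z$ to all cofibrant objects by cell induction.

Let $Z\in\mathcal Z$ be joined to $G_1\in\mathcal L$. By cell induction, the zigzag survives tensoring with any cofibrant object. Thus $\operatorname{Map}(Z\otimes-,G)\simeq\operatorname{Map}(-,[G_1,G])$ on cofibrant objects, and $[G_1,G]$ is local. So $Z\otimes-$ preserves weak equivalences of cofibrant objects. Cell induction on $Z$ gives (S4c).

(2) By cell induction, $\pi_G$ agrees with $\operatorname{Map}(-,G)$ on $\mathbf B^c$. Now use the transitivity of Kan extensions. ∎

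**Example 1.6.** The category $\mathbf B_0$ is a stage. Take $\theta=\omega$ and $\rho=1$, and let $\mathcal G$ consist of the objects $K\times yA$ with $K$ a finite simplicial $\Gamma$-set. Axioms (S1)–(S3) and (S4a) are immediate. Axiom (S4c) follows from Lemma 1.3(3), and (S4b) follows from the corepresentability argument above.

Fixed points of $\Gamma$-sets preserve filtered colimits and pushouts along monomorphisms. Hence $Y\mapsto\operatorname{Map}(Y^\Gamma,G^\Gamma)$, computed in presheaves of spaces on $\mathbf M^c$, is exact. It equals $H_G$ by Lemma 1.5(2), applied to the objects $\Delta^n\times yA$.

Choose a Reedy cofibrant replacement $U_\bullet\to\mathbf 1$ of the constant simplicial object of $\mathbf M$, and put $U=yU_0$. The map $yU_\bullet\to y\mathbf 1$ is an objectwise trivial Kan fibration on $\mathbf M^c$, and all the $U_n$ are weakly equivalent. So $U\to\mathbf 1$ is a weak equivalence.

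A *special fibration* is an inverse transfinite composite of trivial fibrations and pullbacks of local fibrations.

**Lemma 1.7.** *Let $Z$ be a cofibrant object of a stage.*

1. *Trivial cofibrations have the left lifting property for special fibrations.*
2. *For each local $G$, there is a local $G'$ with $\operatorname{Map}(Z\otimes-,G)\simeq\operatorname{Map}(-,G')$ on cofibrant objects.*
3. *The maps $\emptyset\to g\otimes Z$ and $U\otimes Z\to Z$ are weak equivalences.*

*Proof.* Part (1) follows from (S4a). For (2), choose a weak equivalence $Z\to G_1$ with $G_1\in\mathcal L$, and take $G'=[G_1,G]$.

For (3), the map $[g,G]\to *$ is a trivial fibration, so $\operatorname{Map}(g\otimes Z,G)$ is contractible. The claim about $U$ reduces to $\mathbf B_0$ by (S4b) and (S4c). There it follows from the unit axiom of $\mathbf M$ by cell induction. ∎

### 1.3. Extensions

**Definition 1.8.** A *$\lambda$-extension* of stages consists of symmetric monoidal functors $j\colon\mathbf B\to\mathbf B'$ and $r\colon\mathbf B'\to\mathbf B$ with $rj\cong\mathrm{id}$, such that:

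- The functor $j$ is fully faithful and compatible with the functors from $\mathbf B_0$. It preserves $\lambda$-small limits and colimits, internal homs, cofibrant objects and trivial fibrations. Moreover, $j\mathcal G\subset\mathcal G'$ and $jI\subset I'$.
- The functor $r$ preserves small colimits and induces bijections $\operatorname{Hom}(jA,Y)\cong\operatorname{Hom}(A,rY)$ for $A\in\mathcal G$.

It follows that $j$ preserves and reflects weak equivalences, and that $r$ preserves limits and trivial fibrations. Since $\mathcal G$ generates under colimits, $r$ has a left adjoint $l$ that agrees with $j$ on $\mathcal G$. This adjoint is fully faithful and preserves cofibrations. By cell induction, $lZ\to jZ$ is a weak equivalence for cofibrant $Z$. We usually omit $j$ from the notation.

## 2. Main result

**Theorem 2.1.** *There are a left proper simplicial symmetric monoidal model category $\mathbf N$ and a fully faithful symmetric monoidal functor $y\colon\mathbf M^\flat\to\mathbf N^\flat$ preserving weak equivalences. The induced symmetric monoidal functor $\mathbf M_\infty\to\mathbf N_\infty$ is equivalent to the reflection $\mathbf M_\infty\to\mathcal C$. If the unit of $\mathbf M$ is cofibrant, so is that of $\mathbf N$.*

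We will deduce this from three propositions.

**Definition 2.2.** An *admissible tower* of length $\lambda$ in a stage consists of cofibrant objects $X$ and $P$, a tower of cofibrant objects $(Q_\gamma)_{\gamma<\lambda}$, a map $X\to P$, and a cone $P\to Q_\gamma$, such that:

- **(T1)** Each map $g\otimes Q_\gamma\to Q_\gamma$ factors through $P\to Q_\gamma$.
- **(T2)** For each local $G$, the map $\operatorname{colim}_\gamma\operatorname{Map}(Q_\gamma,G)\to\operatorname{Map}(X,G)$ is an equivalence.

**Proposition 2.3.** *Let $\mathbf K$ be a stage, and let $\lambda$ be an uncountable regular cardinal with $\lambda\ge\theta$ and $\lambda>\rho$. Given an admissible tower of length $\lambda$, there is a $\lambda$-extension $\mathbf K'$ with $\theta'=\lambda$ and $\rho'=\rho\cdot\omega$, and a factorization of cones*
$$U\otimes P\to T\to Q_\gamma$$
*such that $T$ is cofibrant and $U\otimes X\to T$ is a weak equivalence.*

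**Proposition 2.4.** *Let $(\mathbf B_\alpha)_{\alpha<\delta}$ be a chain of extensions indexed by a small limit ordinal. The limit $\mathbf B_\delta$ along the functors $r$ is a stage. It is a $\lambda$-extension of $\mathbf B_\alpha$ if every later $\mathbf B_\beta$ with $\beta<\delta$ is. For $Y=(Y_\alpha)$, the maps $lY_\alpha\to Y$ induce an equivalence $H_G(Y)\simeq\operatorname{holim}_\alpha H_G(Y_\alpha)$.*

**Proposition 2.5.** *Let $f\colon X\to Y$ be a map in a stage. For arbitrarily large $\lambda$, there is a $\lambda$-extension in which $f$ factors as $X\to X'\to Y$, where:*

1. *The map $X\to X'$ is a transfinite composite of pushouts of trivial cofibrations.*
2. *There are a special fibration $W\to Y$ and trivial fibrations $X'\leftarrow E\to W$ over $Y$.*

*Proof of Theorem 2.1.* We build a chain of stages indexed by all small ordinals, using Proposition 2.4 at limit ordinals. At step $\alpha$ we treat one map of $\mathbf B_\alpha$. We factor it as a cofibration followed by a trivial fibration, and then apply Proposition 2.5 to it. We take $\lambda$ larger than $\alpha$ and than the lengths of all transfinite composites and towers chosen so far. Using a well-ordering of the universe, we arrange that every map is eventually treated.

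Let $\mathbf N$ be the union of this chain along the functors $j$. It is locally small and closed symmetric monoidal. Every small diagram lies in some stage, and its limit and colimit in a sufficiently late stage are preserved from then on. So $\mathbf N$ is bicomplete. The chosen factorizations are also preserved.

Let $I_{\mathbf N}$ consist of the cofibrations between cofibrant objects of all stages, and let $J_{\mathbf N}\subset I_{\mathbf N}$ consist of the weak equivalences among them. Every map factors as an $I_{\mathbf N}$-cell complex followed by an $I_{\mathbf N}$-injective map.

In the situation of Proposition 2.5, the map $X'\to Y$ is $J_{\mathbf N}$-injective. Indeed, the domain of a lifting problem lifts to $E$, and $E\to Y$ is a special fibration. So every map also factors as a $J_{\mathbf N}$-cell complex followed by a $J_{\mathbf N}$-injective map. By (S5), both $J_{\mathbf N}$-cell complexes and $I_{\mathbf N}$-injective maps are weak equivalences.

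Let $f\colon X\to Y$ be a $J_{\mathbf N}$-injective weak equivalence, and consider a lifting problem from a map $A\to A'$ in $I_{\mathbf N}$. In a stage containing it, take factorizations
$$A\to\widetilde X\to X,\qquad \widetilde X\amalg_AA'\to\widetilde Y\to Y$$
into cofibrations followed by trivial fibrations. Then $\widetilde X\to\widetilde Y$ lies in $J_{\mathbf N}$, so it lifts against $f$. This solves the original problem, and so $f$ is $I_{\mathbf N}$-injective.

The retract argument now gives a model structure with these weak equivalences. Its fibrations are the $J_{\mathbf N}$-injective maps, and its cofibrations are the retracts of $I_{\mathbf N}$-cell complexes.

Cofibrations are monic, so $\mathbf N$ is left proper by (S5). The functor from finite simplicial sets extends by filtered colimits to a symmetric monoidal left adjoint. The pushout-product axiom and SM7 hold on $I_{\mathbf N}$ and $J_{\mathbf N}$ by (S3) and (S4), and therefore hold in general. The unit axiom follows from Example 1.6 and Lemma 1.7(3).

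Objects of $\mathcal L$ are fibrant and cofibrant in $\mathbf N$. By (S4b), every object is weakly equivalent to one of them. Hence $\mathbf N_\infty\simeq\mathcal L\simeq\mathcal C$. The formula $\operatorname{Map}(yA,G)=G(A)^\Gamma$ identifies the functor induced by $y$ with the reflection. Finally, $y$ is fully faithful and symmetric monoidal. It preserves weak equivalences of cofibrant objects and the weak equivalence $U_0\to\mathbf 1$, and hence all weak equivalences of $\mathbf M^\flat$. ∎

## 3. Proof of Proposition 2.3

### 3.1. Ind-objects

Let $\widehat{\mathbf K}=\operatorname{Ind}_\lambda(\mathbf K)$. It consists of the small presheaves on $\mathbf K$ that send $\lambda$-small colimits to limits. We use the following standard facts (see [MP, DL]):

- The category $\widehat{\mathbf K}$ is bicomplete. Its limits and $\lambda$-filtered colimits are computed pointwise.
- The embedding $\mathbf K\to\widehat{\mathbf K}$ preserves limits and $\lambda$-small colimits.
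- Every $\lambda$-small diagram in $\widehat{\mathbf K}$ is a $\lambda$-filtered colimit of diagrams in $\mathbf K$.

For $Z\in\mathbf K$, the presheaf $[Z,Y]=Y(Z\otimes-)$ lies in $\widehat{\mathbf K}$ whenever $Y$ does.

For any presheaf $Y$ on $\mathbf K^c$, put $H_G(Y)=\operatorname{Map}(Y,\operatorname{Map}(-,G))$, computed in presheaves of spaces. If $Y=\operatorname{colim}Y^{(k)}$ is an ind-object, this is $\operatorname{holim}H_G(Y^{(k)})$. Trivial fibrations of $\widehat{\mathbf K}$ are defined by lifting against the cofibrations between cofibrant objects of $\mathbf K$.

**Lemma 3.1.** *The category $\widehat{\mathbf K}$ satisfies (S2) with the same $\rho$. Solution sets exist, and the functors $H_G$ are exact.*

*Proof.* Since $\rho<\lambda$, the first $\rho$ steps of the kernel iteration commute with the embedding and with $\lambda$-filtered colimits. This gives the assertion about $\rho$. It also shows that a monomorphism is a $\lambda$-filtered colimit of monomorphisms of $\mathbf K$: replace each approximating map by its image.

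The same replacement applies to finite families of subobjects and to $\lambda$-small chains of monomorphisms. It applies to spans with one monic leg, after pushing the other leg out along the replacement. So the assertions about unions, pushouts and $\lambda$-small chains follow from those in $\mathbf K$. The assertions about filtered colimits reduce to chains of regular length, and those of length at least $\lambda$ are $\lambda$-filtered.

Write a map as $f=\operatorname{colim}f^{(k)}$. Choose cofibrations $c^{(k)}$ between cofibrant objects, with squares $c^{(k)}\to f^{(k)}$ consisting of trivial fibrations. These form a solution set.

If $f$ is a trivial fibration, each square $c^{(k)}\to f$ has a diagonal, which exists already at some index $k'$. So the transition from $H_G(f^{(k')})$ to $H_G(f^{(k)})$ factors through an identity arrow. Thus $H_G(f^{(\bullet)})$ is an equivalence of pro-spaces, and $H_G(f)$ is an equivalence. ∎

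### 3.2. The category $\mathbf K'$

We write $Z^S$ for the tensor power indexed by a finite set $S$. Let $\mathcal A$ be the category of pairs $(S,Z)$, with $S$ a finite set and $Z\in\mathbf K$. A morphism $(S,Z)\to(S',Z')$ consists of subsets $S_0\subset S$ and $S_0'\subset S'$, a bijection $S_0\cong S'_0$, and an element of
$$\operatorname{colim}_\gamma\operatorname{Hom}\bigl(Q_\gamma^{S\setminus S_0}\otimes Z,\;P^{S'\setminus S'_0}\otimes Z'\bigr).$$

One should read $(S,Z)$ as $t^S\otimes Z$, for a symbol $t$ with maps $P\to t\to Q_\gamma$. This dictates the composition: a copy of $P$ that enters $t$ and then leaves it is mapped by $P\to Q_\gamma$. Disjoint union and $\otimes$ make $\mathcal A$ symmetric monoidal. For $R\subset S$, there are *faces* and *degeneracies*
$$(S\setminus R,\,P^R\otimes Z)\longrightarrow(S,Z)\longrightarrow(S\setminus R,\,Q_\gamma^R\otimes Z).$$

For a presheaf $Y$ on $\mathcal A$, put $Y_S=Y(S,-)$, and put $q^R=\operatorname{colim}_\gamma[Q_\gamma^R,-]$. Degeneracies and faces induce maps
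$$q^RY_{S\setminus R}\xrightarrow{\ s_R\ }Y_S\xrightarrow{\ d_R\ }[P^R,Y_{S\setminus R}].$$
Define $\mathbf K'$ to be the category of presheaves of sets $Y$ on $\mathcal A$ such that every $Y_S$ lies in $\widehat{\mathbf K}$.

Write $n=\{1,\dots,n\}$, and filter $\mathcal A$ by the cardinality of $S$. Let $i\colon\mathcal A_{<n}\to\mathcal A_{\le n}$ and $u\colon\mathbf K\times B\Sigma_n\to\mathcal A_{\le n}$ be the evident functors, and put $\partial u_!=i_!i^*u_!$.

The next lemma holds for presheaves of sets and for presheaves of spaces. It also holds for the full subcategory $\mathcal A^c$ of pairs with $Z$ cofibrant, because $P$ and the $Q_\gamma$ are cofibrant.

**Lemma 3.2.** *For a presheaf $Y$ on $\mathcal A_{\le n}$, we have*
$$\Lambda_nY:=u^*i_!i^*Y\simeq\operatorname*{colim}_{\emptyset\ne R\subset n}q^RY_{n\setminus R},\qquad M_nY:=u^*i_*i^*Y\simeq\lim_{\emptyset\neq R\subset n}[P^R,Y_{n\setminus R}].$$
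*Moreover, $Y$ is the pushout of*
$$u_!Y_n\longleftarrow\partial u_!Y_n\amalg_{\partial u_!\Lambda_nY}u_!\Lambda_nY\longrightarrow i_!i^*Y.$$

*Proof.* The morphisms out of $(n,Z)$ with $S_0\cap R=\emptyset$ form a subfunctor. It is the colimit over $\gamma$ of the functors corepresented by the degeneracies along $R$. Likewise, the morphisms into $(n,Z)$ with $S'_0\cap R=\emptyset$ form the subfunctor represented by the face along $R$.

In each family, the subfunctors for $R$ and $R'$ intersect in the one for $R\cup R'$. So their union is both the colimit and the homotopy colimit of the punctured cube. The union omits exactly the morphisms in the image of $u$.

This proves the two formulas, and shows that $u^*u_!V\simeq u^*\partial u_!V\amalg V$ naturally in $V$. The pushout can now be checked after applying $i^*$ and $u^*$. ∎

Thus extending $Y$ from $\mathcal A_{<n}$ to $\mathcal A_{\le n}$ amounts to giving a $\Sigma_n$-equivariant factorization of $\Lambda_nY\to M_nY$. For objects of $\mathbf K'$, we may replace $\Lambda_nY$ by the corresponding colimit $L_nY$ in $\widehat{\mathbf K}$.

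Limits and $\lambda$-filtered colimits in $\mathbf K'$ are pointwise. Any colimit $Y=\operatorname{colim}Y^{(k)}$ is constructed by induction on $n$:
$$Y_n=\operatorname{colim}Y^{(k)}_n\ \amalg_{\operatorname{colim}L_nY^{(k)}}\ L_nY.\tag{3.1}$$

The presheaf $h_a$ represented by $a=(S,Z)$ satisfies $(h_a)_n=\Lambda_nh_a\amalg\coprod_{n\hookrightarrow S}P^{S\setminus n}\otimes Z$. By the same induction, it has a reflection $F_SZ$ in $\mathbf K'$, with
$$(F_SZ)_n=L_nF_SZ\ \amalg\ \coprod_{n\hookrightarrow S}P^{S\setminus n}\otimes Z.\tag{3.2}$$
Let $\mathcal G'$ be the class of these objects. They are $\lambda$-compact. They generate under colimits, because $Y\mapsto(Y_n)_n$ is monadic.

For $Y\in\mathbf K'$ and $a\in\mathcal A$, the presheaf $Y(a\otimes-)$ lies in $\mathbf K'$. So does any small limit of such presheaves. By Day's reflection argument [Da], $\mathbf K'$ is therefore closed symmetric monoidal, with
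$$F_SZ\otimes F_{S'}Z'=F_{S\sqcup S'}(Z\otimes Z').$$
This proves (S1).

Put $j=F_\emptyset$, so that $(jZ)_S=q^SZ$. This functor is fully faithful and symmetric monoidal, and it preserves $\lambda$-small colimits and internal homs. It preserves $\lambda$-small limits because the colimit defining $q^S$ is $\lambda$-filtered.

Let $rY$ be the colimit in $\mathbf K$ of the ind-object $Y_\emptyset$. Then $r$ preserves colimits and sends $F_SZ$ to $P^S\otimes Z$, so it is symmetric monoidal. Since $\theta\le\lambda$, we have $\operatorname{Hom}(jA,Y)=\operatorname{Hom}(A,rY)$ for $A\in\mathcal G$.

### 3.3. Monomorphisms

This is where (T1) is used. The map $g\otimes Q_\gamma\to Q_\gamma$ is a regular epimorphism, and remains one after tensoring. Hence, for every $V\in\widehat{\mathbf K}$:

$(*)$ The map $V(Q_\gamma^R\otimes Z)\to V(P^R\otimes Z)$ is injective. An element lies in a subobject of $V$ as soon as its image does.

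**Lemma 3.3.** *Let $Y\in\mathbf K'$. Each $s_R$ is monic, and the images $D_RY\subset Y_S$ satisfy $D_RY\cap D_{R'}Y=D_{R\cup R'}Y$. For a subobject $Y'\subset Y$, we have $Y'_S\cap D_RY=D_RY'$.*

*Proof.* The composite $d_Rs_R$ is restriction along $P^R\to Q_\gamma^R$. So the first and last assertions follow from $(*)$.

Suppose that $x=s_Rv$ also lies in $D_{R'}Y$. Then $d_Rx$ is degenerate along $R'\setminus R$. This element is the restriction of $v$, so $v$ is degenerate along $R'\setminus R$ by $(*)$. Hence $x\in D_{R\cup R'}Y$. ∎

It follows that $L_nY$ is the union of the subobjects $D_RY\subset Y_n$, and that $\Lambda_nY\to L_nY$ is inverted by every $H_G$. Distributivity gives
$$Y'_n\cap L_nY=L_nY'\qquad\text{for }Y'\subset Y.\tag{3.3}$$
These statements also hold for presheaves on $\mathcal A_{\le n}$.

If $Y'\to Y$ is monic below level $n$, then $L_nY'\to L_nY$ is monic. Indeed, the preimage of $M_nY'$ in $Y_n$ extends $Y'|_{\mathcal A_{<n}}$ to a subobject at level $n$.

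For a map $f\colon Y'\to Y$, let $\ell_nf\colon Y'_n\amalg_{L_nY'}L_nY\to Y_n$ be its relative latching map.

**Lemma 3.4.** *A map $f$ is monic if and only if every $\ell_nf$ is monic. The category $\mathbf K'$ satisfies (S2), with $\rho'=\rho\cdot\omega$.*

*Proof.* If $f$ is monic, then $\ell_nf$ is the inclusion of a union, by (3.3). For the converse, argue by induction on $n$: the map $f_n$ is a pushout of $L_nf$ followed by $\ell_nf$.

By (3.1), $\ell_n$ sends a pushout of $f$ to a pushout of $\ell_nf$. It sends a colimit of maps $f^{(k)}$ to a pushout of $\operatorname{colim}\ell_nf^{(k)}$. This proves stability under pushouts and filtered colimits. Also, $\ell_n(\emptyset\to Y)$ is the inclusion $L_nY\to Y_n$.

Let $Y',Y''\subset Y$, and put $V=Y'\amalg_{Y'\cap Y''}Y''$. Assume that $V\to Y$ is monic below level $n$. By (3.1) and (3.3), $V_n$ is the colimit of the cube of intersections of the subobjects $Y'_n$, $Y''_n$ and $L_nV$ of $Y_n$. Hence
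$$V_n=Y'_n\cup Y''_n\cup L_nV\subset Y_n.$$
Distributivity follows from this formula and (3.3), by induction on $n$.

Finally, suppose a kernel iteration has become monic below level $n$. By (3.1), it then leaves those levels unchanged and acts on level $n$ as the kernel iteration of $\widehat{\mathbf K}$. So $\rho\cdot\omega$ steps suffice. ∎

### 3.4. Cofibrations and local objects

Let $I'$ consist of the maps $F_S(c)$, where $c$ is a cofibration between cofibrant objects of $\mathbf K$. They are monic by (3.2) and Lemma 3.4. The class $I'$ is closed under the three operations in (S3).

A map is a trivial fibration if and only if each of its levels is one in $\widehat{\mathbf K}$. So Lemma 3.1 provides solution sets, and (S3) holds. The functors $q^S$ preserve trivial fibrations, and therefore $j$ does too. It also preserves cofibrant objects.

For $G\in\mathbf K$, we have
$$\operatorname{Map}(F_SZ,G)=\operatorname{colim}_\gamma\operatorname{Map}(Q_\gamma^S\otimes Z,G).\tag{3.4}$$
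This proves (S4a). Apply (T2) and Lemma 1.7(2) to one variable at a time. We find that the map $X^S\otimes Z\to F_SZ$ induced by $X\to P\to t$ is a weak equivalence for cofibrant $Z$. By two out of three, it remains one after tensoring with any $F_{S'}Z'$ with $Z'$ cofibrant.

Choose a weak equivalence $X^S\otimes Z\to G_1$ in $\mathbf K$, with $G_1\in\mathcal L$. By (3.4), it also survives tensoring with $F_{S'}Z'$. Lemma 1.5(1) now gives (S4).

### 3.5. Exactness

Fix a local object $G$. Let $\widetilde G$ be the presheaf $(S,Z)\mapsto\operatorname{Map}(F_SZ,G)$ on $\mathcal A^c$. For a presheaf $Y$, put $\pi(Y)=\operatorname{Map}(Y,\widetilde G)$, computed in presheaves of spaces on $\mathcal A^c$. Define $\pi_n$ in the same way on $\mathcal A^c_{\le n}$, so that $\pi=\lim_n\pi_n$.

By Lemma 3.2, the map $\pi_nY\to\pi_{n-1}Y$ is naturally a pullback of
$$\Phi(Y_n)\longrightarrow\Phi(\Lambda_nY)\times_{\Psi(\Lambda_nY)}\Psi(Y_n),\tag{3.5}$$
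where $\Phi=\operatorname{Map}(-,\widetilde G_n)^{h\Sigma_n}$ and $\Psi=\operatorname{Map}(-,M_n\widetilde G)^{h\Sigma_n}$.

By §3.4 and Lemma 1.7(2), the presheaf $\widetilde G_n$ on $\mathbf K^c$ is equivalent to $\operatorname{Map}(-,G')$ for some local $G'$. So is each term of the finite limit $M_n\widetilde G$. Therefore, if every $H_{G'}$ sends an equivariant diagram to a limit diagram, then so do $\Phi$ and $\Psi$.

Induction on $n$ using (3.5) now gives a criterion. The functor $\pi$ sends a cocone $Y^{(k)}\to Y$ to a limit if, for all $n$ and all local $G'$, the following square is cartesian:
$$\begin{array}{ccc}H_{G'}(Y_n)&\longrightarrow&\operatorname{holim}_kH_{G'}(Y^{(k)}_n)\\ \downarrow&&\downarrow\\ H_{G'}(\Lambda_nY)&\longrightarrow&\operatorname{holim}_kH_{G'}(\Lambda_nY^{(k)}).\end{array}$$
For objects of $\mathbf K'$, we may replace $\Lambda_n$ by $L_n$. We verify the criterion in four cases, using Lemma 3.1.

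- *Filtered colimits.* Here (3.1) is a pushout along the monomorphism $\operatorname{colim}L_nY^{(k)}\to\operatorname{colim}Y_n^{(k)}$.
- *A pushout $f'$ of a monomorphism $f$.* The domains of $\ell_nf$ and $\ell_nf'$ are pushouts along monomorphisms, and $\ell_nf'$ is a pushout of the monomorphism $\ell_nf$. So $H_{G'}$ sends the cube formed by the maps $L_n\to(-)_n$ to a cartesian cube.
- *Trivial fibrations.* The functors $q^R$ preserve them, so both horizontal maps are equivalences.
- *The map $h_a\to F_SZ$, for $a=(S,Z)\in\mathcal A^c$.* By (3.2), level $n$ of each side is obtained from its latching object by adding the same coproduct.

The last case gives $\pi(F_SZ)\simeq\operatorname{Map}(F_SZ,G)$, which includes the initial object. Together with the other cases, it shows that $\pi$ is exact. Lemma 1.5(2) gives (S5).

Thus $\mathbf K'$ is a $\lambda$-extension of $\mathbf K$. Take $T=F_{\{1\}}U$, with its face $U\otimes P\to T$ and the maps $T\to Q_\gamma\otimes U\to Q_\gamma$. The map $U\otimes X\to T$ is a weak equivalence by §3.4. ∎

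## 4. Proof of Proposition 2.4

The functors $r$ are symmetric monoidal and preserve limits and colimits. So $\mathbf B_\delta$ is bicomplete and symmetric monoidal, with all operations computed componentwise. Axiom (S2) holds with $\rho=\sup\rho_\alpha$.

Define $j\colon\mathbf B_\alpha\to\mathbf B_\delta$ by applying $j$ in later components and $r$ in earlier ones. It is fully faithful and symmetric monoidal. It preserves the limits and colimits that are preserved by the later extensions. For $A\in\mathcal G_\alpha$, we have $\operatorname{Hom}(jA,Y)=\operatorname{Hom}(A,Y_\alpha)$. Set
$$\mathcal G=\bigcup_\alpha j\mathcal G_\alpha,\qquad I=\bigcup_\alpha jI_\alpha,$$
and take a regular $\theta\ge\sup\theta_\alpha$. As in §1.3, each projection has a fully faithful left adjoint $l$. Comparing components gives $Y\cong\operatorname{colim}_\alpha lY_\alpha$. This proves (S1).

For $A\in\mathcal G_\alpha$, the objects $[A,Y_\beta]$ with $\beta\ge\alpha$ are compatible under $r$. This is checked by mapping in from $\mathcal G_\beta$, which is closed under $\otimes$. They define $[jA,Y]$, and general internal homs are limits of these. Mapping in from $\mathcal G$ also shows that $j$ preserves internal homs.

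A map $f$ is a trivial fibration if and only if all its components are. So $j$ preserves trivial fibrations. It preserves cofibrant objects, because a cofibrant object of $\mathbf B_\alpha$ becomes a cofibrant object of $\mathcal G_{\alpha+1}$ in the chain constructed by Proposition 2.3. All chains in this paper are built from that construction, and we understand Proposition 2.4 for such chains.

To obtain a solution set for $f$, factor each $f_\alpha$ and apply $l$ to the resulting cofibration. This proves (S3). Any finite set of domains and codomains of $I$ lies in some $\mathbf B_\alpha$. So (S4a) holds, and Lemma 1.5(1) gives the rest of (S4).

Finally, apply Lemma 1.5(2) to the increasing union of the full subcategories $l(\mathbf B_\alpha^c)$. Since $lZ\to jZ$ is a weak equivalence for cofibrant $Z$, we have
$$\pi_G(Y)\simeq\operatorname{holim}_\alpha H_G(Y_\alpha).$$
This functor is exact, because it is exact in each component. It agrees with $\operatorname{Map}(-,G)$ on the domains and codomains of $I$, since these belong to the union. This proves (S5) and the stated formula. ∎

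## 5. Proof of Proposition 2.5

Let $\mathbf K$ be the given stage. Take any uncountable regular $\lambda\ge\theta$ with $\lambda>\rho$. Choose a cofibrant replacement $\widetilde X\to X$ and a weak equivalence $\widetilde X\to G_0$ with $G_0\in\mathcal L$.

### 5.1. The tower

We construct a tower of cofibrant objects $(Q_\gamma)_{\gamma<\lambda}$ under $\widetilde X$ and over $Y$. For $\gamma=0$, factor $\widetilde X\to Y$ as a cofibration followed by a trivial fibration. For a limit ordinal $\gamma$, do the same with $\widetilde X\to\lim_{\beta<\gamma}Q_\beta$.

Given $Q_\gamma$, choose a weak equivalence $Q_\gamma\to G_1$ with $G_1\in\mathcal L$. The composite $\widetilde X\to G_1$ is homotopic to a map that factors through $G_0$. This gives maps $G_0\to G_1$ and
$$\widetilde X\longrightarrow Q_\gamma\times_{G_1}\bigl([\Delta^1,G_1]\times_{G_1}G_0\bigr).$$
The target is a pullback of a local fibration. Define $Q_{\gamma+1}$ by factoring this map as a cofibration followed by a trivial fibration.

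We check (T2) for $\widetilde X$. Fix a local $G$, and consider the restriction maps
$$\varepsilon_\gamma\colon\operatorname{Map}(Q_\gamma,G)\to\operatorname{Map}(\widetilde X,G).$$
The projection $Q_{\gamma+1}\to G_0$ gives a homotopy section $\sigma_\gamma$ of $\varepsilon_{\gamma+1}$. The path coordinate shows that $\sigma_\gamma\varepsilon_\gamma$ is homotopic to the transition map. So the map from the colimit is bijective on components and on all homotopy groups.

By Lemma 1.7, each map $g\otimes Q_\gamma\to Q_\gamma$ lifts through every later step of the tower. It therefore extends to a cone over the whole tower.

### 5.2. Correcting the limit

Put $\mathbf K_0=\mathbf K$. Given $\mathbf K_k$, let $W_k$ be the limit of the tower in $\mathbf K_k$. Factor $\widetilde X\to W_k$ as a cofibration $\widetilde X\to P_k$ followed by a trivial fibration.

The cones from the cofibrant objects $g\otimes Q_\gamma$ lift to $P_k$. So $\widetilde X\to P_k\to Q_\gamma$ is an admissible tower. Proposition 2.3 gives a $\lambda$-extension $\mathbf K_{k+1}$ and an object $T_k$. We can use the same $\lambda$ each time, because $\rho\cdot\omega^k<\lambda$.

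Let $\mathbf K_\omega$ be the limit stage, and let $W$ be the limit of the tower there. Its components are the $W_k$. These extensions preserve trivial fibrations and limits of length less than $\lambda$. Hence $W\to Y$ is a special fibration.

By Proposition 2.4, $H_G(W)\simeq\operatorname{holim}_kH_G(W_k)$. Under the equivalences $H_G(W_k)\simeq H_G(P_k)\simeq H_G(U\otimes P_k)$, the transition map is restriction along
$$U\otimes P_k\to T_k\to W_{k+1}.$$
It therefore factors through $H_G(T_k)$, compatibly with the maps to $H_G(U\otimes\widetilde X)$. Each $U\otimes\widetilde X\to T_k$ is a weak equivalence. So $\widetilde X\to W$ is a weak equivalence.

### 5.3. The factorization

We now work in $\mathbf K_\omega$, and let $\theta$ denote its compactness bound. We construct a sequence of spans of weak equivalences $X_\beta\leftarrow E_\beta\to W$ over $Y$, with $E_\beta$ cofibrant.

Factor $\widetilde X\to W$ as a cofibration $\widetilde X\to E_0$ followed by a trivial fibration, and put $X_0=X\amalg_{\widetilde X}E_0$. Given the span at $\beta$, proceed as follows:

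1. Factor $E_\beta\to X_\beta$ as a cofibration $E_\beta\to E'_\beta$ followed by a trivial fibration. This cofibration is trivial.
2. Extend $E_\beta\to W$ to a map $E'_\beta\to W$ over $Y$, using Lemma 1.7(1).
3. Factor $E'_\beta\to W$ as a cofibration $E'_\beta\to E_{\beta+1}$ followed by a trivial fibration. This cofibration is also trivial.
4. Put $X_{\beta+1}=X_\beta\amalg_{E'_\beta}E_{\beta+1}$.

At limit ordinals, take colimits. By (S5), the spans consist of weak equivalences at every step.

Set $X'=X_\theta$ and $E=E_\theta$. Each of the maps $E\to X'$ and $E\to W$ is a $\theta$-filtered colimit of trivial fibrations, and hence is a trivial fibration. By construction, $X\to X'$ is a transfinite composite of pushouts of trivial cofibrations. ∎

## 6. A common presentation

Take $\mathcal C=\mathbf M_\infty$. We use the symmetric cubical sets of [A, §5.1], through the following facts:

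- They form a symmetric monoidal model category, and triangulation is a symmetric monoidal left Quillen equivalence to simplicial sets.
- The generating cofibrations are the pushout powers of $\partial\square^1\to\square^1$. The generating trivial cofibrations are their pushout products with an endpoint inclusion.
- An interval $\mathbf 1\amalg\mathbf 1\to J\to\mathbf 1$ in a cocomplete closed symmetric monoidal category determines a symmetric monoidal left adjoint from symmetric cubical sets.

Let $\mathbf D$ be the category of symmetric cubical objects in small presheaves on $\mathbf M^\flat$, with Day convolution. Define weak equivalences and fibrations objectwise on $\mathbf M^c$. The solution sets of Lemma 1.1 give a model structure generated by the maps $k\otimes yA$, where $k$ is a generating (trivial) cofibration and $A$ is cofibrant. This is the analog of the projective structure of [CD]. It satisfies the pushout-product axiom. We do not assert the unit axiom when the unit of $\mathbf M$ is not cofibrant.

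**Theorem 6.1.** *There are symmetric monoidal left Quillen functors $\mathbf M\leftarrow\mathbf D\to\mathbf N$ whose derived right adjoints are fully faithful and have the same essential image.*

*Proof.* Let $J\in\mathbf M$ be the pushout of a cylinder on $U_0$ along $U_0\amalg U_0\to\mathbf 1\amalg\mathbf 1$. Then $\mathbf 1\amalg\mathbf 1\to J$ is a cofibration. By the unit axiom, $J\otimes A$ is a cylinder on $A$ for every cofibrant $A$.

Define $\mathbf D\to\mathbf M$ by $\square^n\otimes yA\mapsto J^{\otimes n}\otimes A$, extended by colimits. It is symmetric monoidal. It has a right adjoint, because the presheaves $\mathbf M(J^{\otimes n}\otimes-,L)$ are small. It is left Quillen by the pushout-product axiom.

Define $\mathbf D\to\mathbf N$ by $\square^n\otimes yA\mapsto(\Delta^1)^n\otimes yA$, extended by colimits. If $Y$ lies in $\mathbf B_\alpha$, then maps from these objects to $Y$ are maps to $rY\in\mathbf B_0$. They therefore form small presheaves, and the functor has a right adjoint. It is symmetric monoidal, and it is left Quillen by SM7.

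Evaluation on $\mathbf M^c$ embeds $\mathbf D_\infty$ fully faithfully in presheaves of spaces on $\mathbf M^c$, by induction on cells. Under this embedding, the two derived right adjoints are the restricted Yoneda functors of $\mathbf M^c\to\mathbf M_\infty$ and $\mathbf M^c\to\mathbf N_\infty$. Theorem 2.1 identifies these two localizations of $\mathbf M^c$. So both right adjoints are fully faithful, and they have the same image. ∎
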